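# Field-Driven Lock-In of Bond Order Waves in the $Z_2$ Bose-Hubbard Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations on 30 sites have suggested that a transverse field can turn an incommensurate bond order wave of the $Z_2$ Bose-Hubbard model into a commensurate one. We establish such a transition in the thermodynamic limit, for strong repulsion and small weak-bond hopping. The equation of state reduces, with a proved error bound, to that of an XXZ chain of monomers and dimers, which gives the phase boundaries in closed form. At fixed chemical potential, a growing field can melt the half-filled crystal, lock the resulting liquid at density $2/3$, and melt it again. A multiscale argument shows that the plateaus are exact at finite coupling. At density $2/3$ this last step uses the standard description of the Néel phase of the XXZ chain.

**Keywords:** dynamical optical lattice, bond order wave, commensurate–incommensurate transition, Bethe ansatz

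## 1. Introduction

Cold atoms make it possible to study bosons on a lattice that has its own dynamics. The simplest example is the $Z_2$ Bose-Hubbard model, in which a spin on each bond controls the tunneling [1].

Density-matrix renormalization group (DMRG) studies of this model found incompressible commensurate bond order waves (cBOW) and compressible incommensurate ones (iBOW) [1]. Later work found topological phases [2], fractional solitons [3] and, with added spin interactions, a staircase of Peierls insulators [4].

Watanabe, Watabe and Nikuni [5] varied the transverse field $\beta$ on a chain of 30 sites. They saw the density rise from $15/30$ through $16/30$ to $17/30$, where a finite-difference compressibility vanished, and they inferred an iBOW–cBOW transition. A chain of that length cannot separate a phase transition from a level crossing. To our knowledge, neither the thermodynamic limit of this transition nor its mechanism has been derived.

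In this paper we derive both, in the regime where the weak bonds are almost cut. We obtain the equation of state (Theorem 1) and the phase diagram (Theorem 2), and we prove that the commensurate phases are exactly incompressible (Theorem 3). The field can create a commensurate state because the $2/3$ lobe ends in a thin, tilted Kosterlitz–Thouless tip. The same geometry is known to make the ordinary Mott lobe re-entrant [6].

Our tools are a local Schrieffer–Wolff transformation [7], the contraction of hard rods to points [8], the IMS localization formula [9], and a cut-and-join argument in the spirit of Aubry–Mather theory [10]. General gap stability in chains is studied in Ref. [11], which we do not use.

## 2. The $Z_2$ Bose-Hubbard Model

On an open chain of $L$ sites the Hamiltonian is

$$H=-\sum_i(J+\alpha\sigma_i^z)B_i+\frac U2\sum_i n_i(n_i-1)-\mu N+\frac\Delta2\sum_i\sigma^z_i+\beta\sum_i\sigma^x_i ,$$

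where $B_i=b_i^\dagger b_{i+1}+\text{h.c.}$ and $N=\sum_i n_i$. As in Refs. [1,5], occupations have a finite cutoff $n_0$, here arbitrary. We set $J+\alpha=1$ and write

$$w=J-\alpha,\qquad g=1-\Delta,\qquad x=\mu-g,\qquad P_i=(1+\sigma_i^z)/2 .$$

Dropping a constant per site, $H=H_0+W-xN$, with $W=\sum_iW_i$ and

$$H_0=-\sum_iP_iB_i+\frac U2\sum_in_i(n_i-1)+\Delta\sum_iP_i+g(L-N),$$
$$W_i=\beta\sigma_i^x-w(1-P_i)B_i .$$

Let $e$ and $\rho$ be the ground-state energy per site and the density as $L\to\infty$. Throughout, $\Delta_*<\Delta<1$ with $\Delta_*=\sqrt2-1$, and $U\ge U_0(\Delta,n_0)$ is large. The letters $C,c$ denote positive constants independent of $L$ and of the small parameter $\varepsilon$ below.

### Tiles

A *tile* is a maximal run of sites joined by up spins. For fixed spins, $H_0$ is a sum of tile operators. On $m$ sites the tile operator is

$$H^{(m)}=-\sum_{i<m}B_i+\frac U2\sum_i n_i(n_i-1)+\Delta(m-1)+g(m-N).$$

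The monomer $\mathsf M=|1\rangle$ and the dimer $\mathsf D=(|10\rangle+|01\rangle)/\sqrt2$ have eigenvalue zero. We call these two tile states *good* and all other eigenstates *bad*.

**Lemma 1.** There is $\gamma>0$ such that every bad tile of $m$ sites has energy at least $\gamma m$.

*Proof.* Take hard-core bosons first. With $\nu$ holes, $\theta=\pi/(m+1)$ and $\phi=(\nu+\frac12)\theta$, the free-fermion solution gives the lowest energy

$$1-\frac{\sin\phi}{\sin(\theta/2)}+\Delta(m-1)+g\nu .$$

For $m\le3$ the claim follows by inspection. The decisive case is $m=3$, $\nu=1$, with energy $\Delta-\Delta_*$.

Let $m\geq4$. For $\nu=m$ the energy is at least $m-1$. For $\nu<m$ it is nondecreasing in $\Delta$, so we may put $\Delta=\Delta_*$. Then $\max_{\phi\ge0}(2\sin\phi-g\phi)<0.3713\pi$. Also $1/\sin(\theta/2)\le2/\theta+\theta/11$ for $\theta\le\pi/5$. The energy therefore exceeds $0.0429(m+1)-0.179\ge0.007(m+1)$. This proves the hard-core case, with a constant $\gamma_0<1$.

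For finite $U$, let $R$ count the multiply occupied sites, and let $p_i$ project on $n_i,n_{i+1}\le1$. For $0<\lambda\le1$, Cauchy–Schwarz gives $B_i-p_iB_ip_i\le\lambda+C(1-p_i)/\lambda$. The hopping $p_iB_ip_i$ leaves at most $R+1$ hard-core segments, and a segment of length $k$ has energy at least $\gamma_0(k-2)$. Taking $\lambda=\gamma_0/6$,

$$H^{(m)}\ge\gamma_0(m-2)-\gamma_0m/6+(U-C)R .$$

This is at least $\gamma_0m/6$ for $m\ge3$ and large $U$. For $m\le2$, the two good states do not depend on $U$. The other eigenvalues tend to their hard-core values or to $+\infty$. ∎

Each good tile contains exactly one boson. A chain of good tiles is therefore a word of $N$ letters. We regard it as a spin chain, with $S^z=+\frac12$ for $\mathsf D$ and $S^z=-\frac12$ for $\mathsf M$. Its magnetization is

$$s=1/\rho-3/2 .$$

### Results quoted for the XXZ chain

Let $f_\delta(s)$ be the ground-state energy per site, at magnetization $s$, of

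$$H_{\rm XXZ}=\sum_j\left(-S^x_jS^x_{j+1}-S^y_jS^y_{j+1}+\delta S^z_jS^z_{j+1}\right),\qquad\delta>-1 .$$

**(B) Energy [12,13].** The function $f_\delta$ is even and strictly convex. It is smooth, with $f_\delta''>0$, for $0<|s|<\frac12$. Near saturation,

$$f_\delta(\tfrac12-\zeta)=\delta/4-(1+\delta)\zeta+\pi^2\zeta^3/6+O(\zeta^4).$$

The slope $h_c=f'_\delta(0^+)$ vanishes for $\delta\le1$. For $\delta=\cosh\lambda>1$,

$$h_c=\frac{\pi\sinh\lambda}{\lambda}\sum_{n\in\mathbb Z}\operatorname{sech}\frac{(2n+1)\pi^2}{2\lambda},\qquad f_\delta(0)=\frac\delta4-\sinh\lambda\sum_{n\in\mathbb Z}\frac1{e^{2|n|\lambda}+1}. \tag{1}$$

**(X) Néel phase [14].** Let $\delta>1$ and $|h|<h_c$. Then $H_{\rm XXZ}-h\sum_jS_j^z$ has two pure ground states $\omega_\pm$, exchanged by translation, with the following properties.

- They have zero uniform magnetization and opposite nonzero staggered magnetization.
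- Every translation-invariant state of minimal energy density equals $(\omega_++\omega_-)/2$.
- Each is nondegenerate and gapped in its own sector. By the area law and exponential clustering [15], two half-lines at distance $R$ are then uncorrelated up to a trace-norm error $Ce^{-cR}$.

Statement (X) is the standard description from the exact solution, and Néel order has also been proved probabilistically [16]. We know of no reference that proves every part of (X) with full mathematical rigor for all $\delta>1$. We use it only for the $2/3$ case of Theorem 3. For $h>1+\delta$ the analogous statements, with the single polarized state, are elementary.

## 3. Transverse-Field Dependence and the Incommensurate–Commensurate Transition

We first derive the equation of state. We next locate the phase boundaries and follow the density as $\beta$ grows. Finally, we show that the plateaus are exact and compare with the finite-chain data.

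### 3.1 Equation of state

Two applications of $W$ can return a word to a word in the following ways. Here $t,t'$ are neighboring letters of lengths $m,m'$, and $B$ is the hopping between them.

- A dimer splits and re-forms, contributing $-\beta^2/g$.
- Two neighbors merge and separate again, contributing $-\beta^2\langle tt'|(H^{(m+m')})^{-1}|tt'\rangle$.
- A boson crosses a down bond and returns, contributing $-w^2\langle tt'|B(H^{(m)}+H^{(m')})^{-1}B|tt'\rangle$.
- The pair $\mathsf{DM}$ becomes $\mathsf{MD}$, or conversely, by merging first or by splitting first. The amplitude is $-\tau=-T\beta^2$, where $T=\langle\mathsf{MD}|(H^{(3)})^{-1}|\mathsf{DM}\rangle+1/(2g)$.

There are no other processes. Two moves on separate groups of tiles leave a bad tile. A single flip changes the number of tiles at fixed $N$, so no term of order $\beta w$ occurs.

Let $v_{tt'}$ be the sum of the second and third contributions. The four processes define a Hamiltonian $H_{\rm eff}$ on words. Up to end terms,

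$$H_{\rm eff}=aN+b\sum_jS^z_j+2\tau H_{\rm XXZ},\qquad\delta=\frac{v_{\sf MM}+v_{\sf DD}-2v_{\sf DM}}{2\tau},$$
$$a=-\frac{\beta^2}{2g}+\frac{v_{\sf MM}+v_{\sf DD}+2v_{\sf DM}}4,\qquad b=-\frac{\beta^2}g+v_{\sf DD}-v_{\sf MM}.$$

Define

$$E(\rho)=\rho\,[a+bs+2\tau f_\delta(s)],\qquad e_2(x)=\min_{1/2\le\rho\le1}[E(\rho)-x\rho], \tag{2}$$

and let $\rho_2$ be the minimizer.

**Theorem 1.** If $\varepsilon$ is small, $0<\beta\le\varepsilon$, $|w|\le\varepsilon$ and $|x|\le\varepsilon^2$, then $|e-e_2|\le C\varepsilon^3$.

*Proof.* Let $G_i$ project on site $i$ lying in a good tile. These projectors are local, and they commute with each other and with $H_0$. Put $Q=\sum_i(1-G_i)$ and $\Pi_i=G_iG_{i+1}$. Lemma 1 gives $H_0\ge\gamma Q$.

On the range of $\Pi_i$, the tiles meeting bond $i$ fill an interval $I$ of at most four sites. The operator $W_i$ acts inside $I$. It either changes the number of tiles in $I$ or moves a boson from one tile to the other. In both cases a bad tile appears, so

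$$\Pi_iW_i\Pi_i=0. \tag{3}$$

Let $H_0^I$ be the part of $H_0$ inside $I$. Then $F_i=(H_0^I)^{-1}W_i\Pi_i$ is local, has norm $O(\varepsilon)$, and satisfies $[H_0,F_i]=W_i\Pi_i$.

Put $\mathcal S=\sum_i(F_i-F_i^\dagger)$, which commutes with $N$. Taylor's formula and Eq. (3) give

$$e^{\mathcal S}He^{-\mathcal S}=H_0+\sum_i(W_i'+O_i)-xN+O(\varepsilon^3L), \tag{4}$$
$$W_i'=(1-\Pi_i)W_i(1-\Pi_i),\qquad O_i=\tfrac12[\mathcal S,W_i+W_i'].$$

The remainder is bounded in norm because it consists of unitary conjugates of sums of local nested commutators. Clearly $\pm\sum_iW_i'\le C\varepsilon Q$.

Let $\Gamma_i$ be the product of the $G_j$ over a fixed interval that extends well beyond the support of $O_i$. Put $k_i=\Gamma_iO_i\Gamma_i$. Since $\|O_i\|\le C\varepsilon^2$, Cauchy–Schwarz gives

$$\pm(O_i-k_i)\le C\varepsilon^3+C\varepsilon(1-\Gamma_i).$$

Moreover, $k_i=-\frac12\sum_j\Gamma_i(F_j^\dagger W_i+W_iF_j)\Gamma_i$, summed over $j$ near $i$. These are exactly the processes listed above. Thus $\sum_ik_i$ commutes with every $G_j$ and acts as $H_{\rm eff}$ on words. For small $\varepsilon$,

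$$e^{\mathcal S}He^{-\mathcal S}\ge\sum_ik_i-xN+\frac\gamma2Q-C\varepsilon^3L .$$

Now fix the set of bad sites. At most $Q+1$ intervals of good tiles remain. An interval of $\ell$ sites contributes at least $e_2\ell-C\varepsilon^2$. Otherwise, concatenating copies of its word state would give an energy per site below the minimum (2). The end errors are absorbed by $\gamma Q/2$, so $e\ge e_2-C\varepsilon^3$.

For the upper bound, evaluate Eq. (4) in a word state that minimizes $H_{\rm eff}-xN$. ∎

Since $e$ is concave in $x$, Theorem 1 implies, for $0<\eta=O(\varepsilon^2)$,

$$\rho_2(x-\eta)-C\varepsilon^3/\eta\le\rho\le\rho_2(x+\eta)+C\varepsilon^3/\eta. \tag{5}$$

Write $(\beta,w,x)=(\varepsilon\hat\beta,\varepsilon\hat w,\varepsilon^2\hat x)$ with fixed scaled parameters. Then $\rho_2$ does not depend on $\varepsilon$, and $\rho\to\rho_2$ as $\varepsilon\to0$. The error is $O(\varepsilon^{1/2})$ where $\rho_2$ is smooth and $O(\varepsilon)$ inside its plateaus.

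### 3.2 Phase boundaries and lock-in

For hard-core bosons the required inverses are elementary. Put $z=1+\Delta$ and $y=2+\Delta$.

The pair $\mathsf{DM}$ requires $(z-B_1-B_2)^{-1}$ for one hole on three sites, in the state $(1,1,0)/\sqrt2$. The pair $\mathsf{DD}$ requires $(y-B_1-B_2-B_3)^{-1}$. Use the normalized symmetric combinations of $\{1010,0101\}$, $\{1001,0110\}$ and $\{1100,0011\}$. The hopping couples the first to the other two with amplitudes 2 and 1, and $\mathsf{DD}=(1,1,0)/\sqrt2$. The results are

$$v_{\sf MM}=-\frac{\beta^2}\Delta,\qquad v_{\sf DM}=-A\beta^2-\frac{w^2}2,\qquad v_{\sf DD}=-Y\beta^2-\frac{w^2}4,$$
$$A=\frac{2z^2+2z-1}{2z(z^2-2)},\qquad Y=\frac{2y^2+4y-1}{2y(y^2-5)},\qquad T=\frac{(z+1)^2}{2z(z^2-2)}+\frac1{2g}.$$

The anisotropy is therefore controlled by the transverse field:

$$\delta=\delta_0+\frac{3w^2}{8T\beta^2},\qquad\delta_0=\frac{2A-Y-1/\Delta}{2T}. \tag{6}$$

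We also need the constants

$$K=\frac1g-\frac7{4\Delta}+\frac{5Y}4-\frac A2,\qquad\Lambda=4A+4T-3Y-\frac1g,\qquad\Theta=\frac1g-\frac1z+Y+\frac1\Delta .$$

**Theorem 2.** Let $w\ne0$. For hard-core bosons, $\rho_2$ has the following properties.

(a) It is continuous in $x$, with the phases in Table I. Their boundaries are

$$x_{1/2}=-\Lambda\beta^2-\tfrac54w^2,\qquad x_1=(2A+2T+1/g-3/\Delta)\beta^2+w^2,$$
$$x_\pm=x_c\pm3T\beta^2h_c,\qquad x_c=K\beta^2+\tfrac1{16}w^2+2T\beta^2f_\delta(0).$$

The $2/3$ plateau exists precisely for $\beta<\beta_*=|w|\sqrt{3/(4\Theta)}$.

(b) For every $\Delta\in(\Delta_*,1)$ there is an open interval of $\mu$ in which increasing $\beta$ produces the sequence

$$\text{iBOW}\to\text{cBOW}_{2/3}\to\text{iBOW}.$$

(c) For $\Delta_*<\Delta\le0.46$ there is an open interval of $\mu$ in which it produces

$$\text{cBOW}_{1/2}\to\text{iBOW}\to\text{cBOW}_{2/3}\to\text{iBOW}.$$

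The same phases and sequences occur for all sufficiently large finite $U$, with the coefficients of Sec. 3.1.

**Table I.** Phases of the equation of state (2).

| Phase | Range of $x$ | Density | Compressibility |
|---|---|---|---|
| cBOW$_{1/2}$ | $x<x_{1/2}$ | $1/2$ | $0$ |
| iBOW | $x_{1/2}<x<x_-$ | between $1/2$ and $2/3$ | $\rho^3/(2\tau f_\delta'')$ |
| cBOW$_{2/3}$ | $x_-<x<x_+$ | $2/3$ | $0$ |
| iBOW | $x_+<x<x_1$ | between $2/3$ and $1$ | $\rho^3/(2\tau f_\delta'')$ |
| Mott insulator | $x>x_1$ | $1$ | $0$ |

*Proof.* (a) Put

$$Z=2A+2T-\frac1g=\frac{3z+4}{z^2-2}.$$

Then $Z>2.9/(\Delta-\Delta_*)$. Both $1/\Delta$ and $Y\le1/(y-\sqrt5)$ are smaller than $1/(\Delta-\Delta_*)$. Hence

$$2T(1+\delta_0)=Z+1/g-Y-1/\Delta>0,\qquad2T(1-\delta_0)=\Theta>0,$$

and $\Lambda=2Z+1/g-3Y>0$. So $\delta$ decreases from $\infty$ to $\delta_0\in(-1,1)$ as $\beta$ grows, and it equals 1 at $\beta_*$.

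Differentiating Eq. (2) gives

$$E'(\rho)=K\beta^2+\tfrac1{16}w^2+2\tau\left[f_\delta(s)-(s+\tfrac32)f_\delta'(s)\right],\qquad E''(\rho)=2\tau f_\delta''(s)/\rho^3 .$$

Insert $s=\frac12$, $0^\pm$ and $-\frac12$, and use (B).

(b) Apply the Euler–Maclaurin formula to Eq. (1). With $f_1=\frac14-\ln2$, as $\delta\downarrow1$,

$$f_\delta(0)=f_1+\frac{f_1}3(\delta-1)-\frac{7-4\ln2}{180}(\delta-1)^2+O\!\left((\delta-1)^3\right).$$

By Eq. (6), the expansion of $x_c$ in $\beta_*^2-\beta^2$ has a nonzero quadratic coefficient. The half-width $3T\beta^2h_c$, in contrast, vanishes faster than every power of $\beta_*^2-\beta^2$.

For $\beta_a$ just below $\beta_*$, the value $x_c(\beta_*)$ therefore lies outside $[x_-(\beta_a),x_+(\beta_a)]$. It still lies inside $(x_{1/2},x_1)$. Choose $\beta_b\in(\beta_a,\beta_*)$ close to $\beta_*$ and set $x=x_c(\beta_b)$. The system is compressible at $\beta_a$, locked at $\beta_b$, and compressible just above $\beta_*$. These conditions are open in $x$.

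(c) It suffices that $x_c(\beta_*)<-\frac54w^2$, since the line chosen in (b) then starts in cBOW$_{1/2}$. Using $2T-2A=1/g-1/z$, this condition becomes

$$(2\ln2)\,T>3Y+3/g-2/z .$$

For $\Delta\le0.46$ we have $T>15.1$ and $Y<5.1$. The left side exceeds 20.9 and the right side is below 19.6.

Finally, the coefficients are matrix elements of inverses of finite matrices. They converge to the hard-core values as $U\to\infty$, and every inequality used above is strict. ∎

The first transition in (c) occurs at $\beta_1^2=(-x-\frac54w^2)/\Lambda$. The saturation expansion in (B) gives the Pokrovsky–Talapov law [17] together with its amplitude:

$$\rho_2-\frac12\simeq\frac1{4\pi}\sqrt{\frac{\Lambda(\beta^2-\beta_1^2)}{2T\beta_1^2}} .$$

### 3.3 Exactness of the plateaus

Equation (5) alone would allow the density to drift by $O(\varepsilon)$ across a plateau. We now exclude this.

**Theorem 3.** Let $\rho_0=1/2$, or let $\rho_0=2/3$ and take (X) as given. Fix a compact set of scaled parameters, with $\hat\beta>0$, in the interior of the plateau $\rho_2=\rho_0$. For all sufficiently small $\varepsilon$, the density equals $\rho_0$ exactly on that set.

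Along the lines in Theorem 2(b,c), the true density is thus constant on an interval of $\beta$. By Eq. (5) it takes other values on both sides of that interval. **The lock-in is therefore a genuine nonanalyticity of the infinite chain at finite coupling.**

The idea of the proof is that any other density forces a defect. The defect can be localized at little cost and then removed with a definite gain.

*Proof.* Suppose the theorem fails. Then there is a sequence $\varepsilon\to0$, with scaled parameters converging inside the plateau, along which $e$ is differentiable in $\mu$ and $\rho\ne\rho_0$.

Fix $\varepsilon$, and let $E_L$ be the ground-state energy on $L$ sites. The numbers $E_L-eL$ are bounded, since cutting or joining chains costs $O(1)$. Take $L$ large, along a subsequence on which they approach their lower limit.

Call the energy of a state above $E_L$ its *excess*. An operation that changes $L$ by a bounded amount can lower $H-eL$ by at most the excess plus $\varepsilon^3$. We start from a ground state with definite $N$, so that $N/L\to\rho$.

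**Step 1: bad tiles are rare near every boson.** Label the bosons from left to right. Let $\Sigma_n$ be the interval running from the tile of boson $n$ to the tile of boson $n+1$, both included. For $n=0$ and $n=N$, extend it to the end of the chain. Let $q_n$ count its bad sites, so that $|\Sigma_n|\le q_n+4$. Put $p=\max_n\langle q_n\rangle$.

We claim that $p\le C\varepsilon^2$ whenever the excess is at most $\varepsilon^2$.

Let $\chi_i$ project on bond $i$ having an end in $\Sigma_n$. It commutes with $W_i$ and $\Pi_i$, and

$$\sum_i\chi_i\le q_n+5,\qquad\sum_i\chi_i(1-\Pi_i)\le q_{n-1}+4q_n+q_{n+1}.$$

Equation (3) and Cauchy–Schwarz then give

$$\Big|\sum_i\langle W_i\chi_i\rangle\Big|\le C\varepsilon\sqrt{p(p+5)}. \tag{7}$$

Take the maximizing $n$ and measure whether $q_n=0$. If it is not, measure the endpoints of $\Sigma_n$ and refill the interval with monomers. This lowers $\langle H_0\rangle$ by at least $\gamma p$ and leaves the terms $W_i(1-\chi_i)$ unchanged.

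The remaining terms of $W$ obey Eq. (7), both before the measurement and on the outcome $q_n=0$. On the other outcomes they are $O(\varepsilon p)$, as is the change in $xN$. Hence $\gamma p\le\varepsilon^2+C\varepsilon(\sqrt p+p)$, which proves the claim.

**Step 2: localizing a defect.** Let $X_n$ be the site of boson $n$, reduced by one if the bond on its left is up. For a block $\mathcal B$ of $\ell$ consecutive labels, put

$$u_{\mathcal B}=\frac1\ell\sum_{n\in\mathcal B}(X_n-n/\rho_0).$$

This operator is diagonal in occupations and spins. It commutes with all $G_j$ and with the hopping inside two-site tiles.

Let $(\varphi_a)$ be a real vector-valued function of finitely many such averages, with Lipschitz constant $\lambda$. Suppose $\sum_a\varphi_a^2=1$ on the support of a state $\Psi$ whose excess is at most $\varepsilon^2$. The IMS formula reads

$$\sum_a\langle\varphi_a\Psi,H\varphi_a\Psi\rangle-\langle\Psi,H\Psi\rangle=-\frac12\sum_a\langle[\varphi_a,[\varphi_a,H]]\rangle\le\frac{C\lambda^2\varepsilon^2}\ell. \tag{8}$$

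To see the bound, note that each local term changes an average by at most $C/\ell$, and only if it acts next to a boson of that block. The terms $W_i$ are estimated as in Eq. (7) and give $C\lambda^2\ell^{-2}\cdot\varepsilon\ell\sqrt p$. Hopping on up bonds contributes only in tiles of length at least three and gives $C\lambda^2\ell^{-2}\cdot\ell p$.

Excesses are nonnegative. So some normalized branch $\varphi_a\Psi$ has its excess raised by no more than the right side of Eq. (8).

Fix a large even $\ell_0$ and a number $\theta$, to be chosen in Step 4. Two adjacent blocks have an *$\eta$-defect* if the segment between their averages comes within $\eta$ of $\theta+\mathbb Z$. Put $\eta_k=2^{-k/4}/64$.

Divide the labels into blocks of size $\ell=2^k\ell_0$, with $j_0\le N/\ell<2j_0$, and discard the blocks at the two ends. Step 1 gives $\langle X_n\rangle\le Cn$ and $\langle L-X_n\rangle\le C(N-n+1)$. In mean absolute value, the first remaining average is thus within $C\ell$ of $0$, and the last is within $C\ell$ of $L-N/\rho_0$.

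Since $\rho\neq\rho_0$, the quantity $|L-N/\rho_0|$ is proportional to $j_0\ell$. For large $j_0$, the two averages therefore differ by at least 2 with probability at least $1/2$.

Use Eq. (8) to select the branch in which they differ by at least 1. Its weight is at least $1/2$, and in it some adjacent pair has a $0$-defect. A second localization selects one pair with an $\eta_k$-defect. Both costs vanish as $L\to\infty$.

Now halve the blocks. The segments of the three resulting adjacent pairs cover the old segment, so at least one pair inherits the defect. Use Eq. (8) to select a pair. At scale $2^k\ell_0$ we let the tolerance grow by $\eta_k$, so that $\lambda\le C/\eta_k$. Repeat down to scale $\ell_0$. The total cost and the total tolerance are

$$\sum_k\frac{C\varepsilon^2}{\eta_k^22^k\ell_0}\le\frac{C\varepsilon^2}{\ell_0},\qquad\sum_k\eta_k<\frac18 .$$

For large $\ell_0$ the excess stays below $\varepsilon^2$, so Step 1 applies throughout. One more localization confines one of the two averages to an interval of length 2.

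We have obtained a state of excess at most $C\varepsilon^2/\ell_0$ that surely has a $\frac18$-defect on a fixed pair of blocks, far from the ends. The constant $C$ does not depend on $\ell_0$ or $\theta$.

**Step 3: passing to the spin chain.** Number the bosons from the defect. By Step 1, for each fixed $R$ the bosons $|n|\le R$ occupy consecutive good tiles with probability $1-O(\varepsilon^2)$. The last localization places them in a fixed window of the lattice.

On this event the Hilbert space factorizes into a left chain, $2R+1$ spins and a right chain. Along a subsequence $\varepsilon\to0$, the reduced states converge to a state $\sigma$ of the infinite spin chain. On good tiles $X_{n+1}-X_n=\frac32+S^z_n$. Hence the defect is a function of the spins, and it is present surely in $\sigma$.

Let $\mathsf H=\sum_j\mathsf h_j$ be the limit of $(H_{\rm eff}-xN-e_2L)/\varepsilon^2$. It is a positive multiple of the XXZ Hamiltonian in the field $h=(e_2-b)/2\tau$, shifted so that its minimal energy density is zero. Inside the plateaus, $|h|<h_c$ for $\rho_0=2/3$ and $h>1+\delta$ for $\rho_0=1/2$.

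A *surgery* is a quantum channel that replaces a finite string of spins by another, possibly of different length. Any surgery can be performed in the boson chain as follows:

1. Apply $e^{\mathcal S}$, with the sum in $\mathcal S$ restricted to a large fixed window.
2. Test that the middle of the window is good and contains the required labels.
3. If it does, apply the surgery.
4. Undo the rotation.

Equation (4) holds near the middle, and terms away from the middle are unaffected. The operator $H_0$ commutes with the test and vanishes on the new tiles. The window contains a bad site with probability $O(\varepsilon^2)$, so $W_i'$ and $O_i-k_i$ contribute $O(\varepsilon^3)$. Also $e-e_2=O(\varepsilon^3)$.

Thus $H-eL$ changes by $\varepsilon^2$ times the change in $\mathsf H$, up to $o(\varepsilon^2)$. We conclude:

> **(P)** No surgery lowers the energy of $\sigma$ by more than $C/\ell_0$.

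**Step 4: removing the defect.** Let $\gamma'>0$ be the gap of $\mathsf H$. For $\rho_0=1/2$, read $\omega_\pm$ as the polarized state.

*Choice of $\theta$.* The unitary $e^{2\pi iu_{\mathcal B}}$ is a Lieb–Schultz–Mattis twist over $\ell_0$ spins [18]. It raises the energy of $\omega_\pm$ by $O(1/\ell_0)$. The gap then forces $u_{\mathcal B}$, modulo 1, to concentrate near a single point $\theta_\pm$ as $\ell_0$ grows.

The difference of two adjacent averages has mean zero, and its double commutator with $\mathsf H$ is $O(1/\ell_0)$. Its variance is therefore $O(1/\ell_0)$.

Choose $\theta$ at distance at least $\frac14$ from both $\theta_\pm$, modulo 1. For large $\ell_0$, the defect then has probability at most $\frac12$ in $\omega_\pm$. Consequently, any local modification of $\omega_\pm$ that surely contains the defect costs at least $\gamma'/2$.

*Healing a cut.* Let $\omega$ be one of $\omega_\pm$, and consider the product $\omega_{\rm left}\otimes\omega_{\rm right}$ of its two halves. By (X), the spins more than $R$ to the left of the cut are almost uncorrelated with the right half of $\omega$. Uhlmann's theorem lets us extract a purification of them by acting on the $R$ spins to the left of the cut. Do the same on the right.

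The two distant regions are also almost uncorrelated with each other. A second use of Uhlmann's theorem therefore restores $\omega$, up to an error $Ce^{-cR}$, by acting on these $2R$ spins. The energy error is at most $CRe^{-cR}$.

Fix $R$ so that this error is negligible compared with $\gamma'$. The same channel then heals any junction that is locally close enough to $\omega_{\rm left}\otimes\omega_{\rm right}$.

*Finding places to cut.* Deleting an interval and using (P) shows that the energy of $\sigma$ in every interval is bounded above by a constant. Averages of its translates to either side therefore converge to $(\omega_++\omega_-)/2$.

The mixtures of $\omega_+$ and $\omega_-$ form a closed face of the state space. It follows that there are bonds $j_1$ and $j_2$, arbitrarily far to the left and right of the defect, near which $\sigma$ is arbitrarily close to such a mixture.

At each of these bonds, measure the staggered magnetization softly over $R'$ spins. By the IMS formula this costs $O(1/R')$. It also preserves the defect. For large $R'$, and apart from outcomes of negligible probability, the state near each bond is then close to $\omega_+$ or $\omega_-$.

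Shift $j_2$ by one if necessary, so that both bonds see the same pure state $\omega$. By purity, the two neighborhoods are almost uncorrelated. Let $\mathcal E$ be the expectation of $\sum_{j_1<j\le j_2}\mathsf h_j$ for the given outcome. All errors in what follows can be made arbitrarily small compared with $\gamma'$.

*Comparing two surgeries.* First, take $\omega$ and replace $2(j_2-j_1)$ of its spins, starting at $j_1$, by two independent copies of the segment between $j_1$ and $j_2$. Heal the three junctions. The removed part had zero energy, because its length is even, so the energy rises by $2\mathcal E$. The result surely contains the defect. Hence $2\mathcal E\ge\gamma'/2$, up to the errors.

Second, delete the segment from the measured state and heal the single junction. This lowers the energy by $\mathcal E$, up to the errors.

Together with the measurements, the deletion is a surgery that lowers the energy of $\sigma$ by at least $\gamma'/5$. This contradicts (P) for large $\ell_0$. ∎

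### 3.4 Crystalline order and finite chains

An exact plateau implies broken translation symmetry. The following version of the Oshikawa–Yamanaka–Affleck constraint [18] holds for all parameters of the model.

**Proposition.** Suppose that $\rho=p/q$, in lowest terms with $q>1$, on $[\mu-h,\mu+h]$ for some $h>0$. Then every translation-invariant ground state at $\mu$ has long-range order with a period divisible by $q$.

*Proof.* On an interval $I$ of $\ell$ sites, $H_I(\mu\pm h)\ge(e\mp\rho h)\ell-C$. Since $H_I$ commutes with $N_I$,

$$H_I(\mu)\ge e\ell+h|N_I-\rho\ell|-C .$$

A translation-invariant ground state has $\langle H_I\rangle\le e\ell+C$. Hence $\langle|N_I-\rho\ell|\rangle\le2C/h$ for every $\ell$.

By the theorem of Aizenman, Goldstein and Lebowitz [19], tight number fluctuations imply that $e^{2\pi i\rho}$ is an eigenvalue of the shift acting on the distribution of occupations. This is the asserted order. ∎

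The plateaus of Theorem 3 are therefore crystals. By the same proposition, a true plateau at $17/30$ would need a unit cell of at least 30 sites, which is the whole chain of Ref. [5]. On that chain the density is a step function of $\mu$, so a finite difference vanishes whenever it contains no level crossing. Those data thus do not establish a lock-in. Theorems 2 and 3 show that a lock-in nevertheless occurs in the model, at density $2/3$ in the regime treated here.

## 4. Conclusion and Outlook

We have derived the transverse-field dependence of the $Z_2$ Bose-Hubbard ground state near $\alpha=J$, $\mu=J+\alpha-\Delta$, in the thermodynamic limit. The field tunes the anisotropy of an XXZ chain of monomers and dimers. It melts the half-filled crystal, can drive the incommensurate liquid into an exactly incompressible crystal at density $2/3$, and destroys that crystal at a field proportional to $|J-\alpha|$.

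The results have three limits.

- They require large $U$ and small $\beta$ and $J-\alpha$. They do not reach the value $\alpha=J/2$ used in Ref. [5].
- Exactness of the $2/3$ plateau relies on the quoted statement (X). Without it, the density there is proved to be $2/3+O(\varepsilon)$.
- In the iBOW region we control the density only to the accuracy of Eq. (5). Much narrower plateaus are not excluded, the square-root law refers to the limit $\varepsilon\to0$, and we make no claim about Bragg peaks.

It would be interesting to follow the tilted $2/3$ lobe numerically to $\alpha=J/2$, and to see whether higher orders in $J-\alpha$ produce a hierarchy of re-entrant lobes.
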